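\documentclass[11pt,a4paper,reqno]{amsart}

\usepackage{amsmath,amssymb,dsfont,hyperref}

\newtheorem{Theorem}{Theorem}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Lemma}{Lemma}
\newtheorem{Remark}{Remark}
\theoremstyle{definition}
\newtheorem{Definition}{Definition}

\newcommand{\bbZ}{\mathbb Z}
\newcommand{\bbP}{\mathbb P}
\newcommand{\bfP}{\mathbf P}
\newcommand{\bfE}{\mathbf E}
\newcommand{\cS}{\mathcal S}
\newcommand{\one}{\mathds 1}
\newcommand{\e}{\varepsilon}
\newcommand{\z}{\zeta}
\newcommand{\zin}{\zeta_{in}}
\newcommand{\zout}{\zeta_{out}}

\title{What confines activated random walkers from a single source?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Levine and Silvestri proved inner and outer bounds on the set of sites visited by $n$ activated random walkers started at the origin of $\bbZ$. We give a short proof of their theorem from the least action principle, monotonicity and Azuma's inequality. The main simplification is in the outer bound: once the walkers have been spread to a subcritical density, they have too few steps left to diffuse a macroscopic distance.
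\end{abstract}

\maketitle

\section{Three experiments, one theorem, and a shorter proof}

In Activated Random Walk (ARW) on $\bbZ$, every particle is either active or asleep. Active particles make simple random walk steps at rate $1$, and a lone active particle falls asleep at rate $\lambda>0$. A sleeper does not move until another particle arrives and wakes it. The rigorous study of the symmetric model began with Rolla and Sidoravicius \cite{RS}, and is surveyed in \cite{Rolla}. Levine and Silvestri \cite{LS} compared three ways of extracting a density from it.

\medskip
\textbf{Experiment 1.} Scatter active particles over all of $\bbZ$ with density $\z$. Activity dies out locally if $\z$ is below a critical value $\z_c$, and persists if $\z$ is above it \cite{RS,RSZ}.

\medskip
\textbf{Experiment 2.} Put $n$ active particles at the origin, and record the set $A_n$ of sites visited before they are all asleep.

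\medskip
\textbf{Experiment 3.} Fill a finite interval with active particles, one per site, delete those that leave it, and count the sleepers that remain.

\medskip
The theorem of \cite{LS} bounds the outcome of Experiment 2 from outside in terms of Experiment 1, and from inside in terms of Experiment 3. Its inner bound is proved by growing a sequence of intervals, with an a priori odometer estimate and a union bound over odometer values at their endpoints. Its outer bound has two phases. The particles are first spread over the open sites of a Bernoulli percolation, using a shape theorem for Internal DLA (IDLA). Those that later leak out of the occupied interval are then decoupled from the rest and put to sleep on a sparse grid.

More is now known. Hoffman, Johnson and Junge \cite{HJJ} proved that all three experiments give the density $\z_c$, with exponential error bounds, by developing a theory of layer percolation. Forien \cite{F25} found a more elementary proof of this equality, which for Experiment 2 gives $n/\#A_n\to\z_c$ in probability. His outer bound keeps the two phases of \cite{LS}. It controls the second with a theorem of Rolla and Tournier \cite{RT}, showing that few particles leak, and a lemma from \cite{F24}, showing that they can be stopped nearby.

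We prove the theorem of \cite{LS} in its full almost sure form, using none of these results. We do not reprove the equality of the densities. The ingredients are as follows.

\begin{itemize}
\item The inner bound is one stochastic domination and one union bound. We claim no novelty here. The domination combines the exact sampling argument of Levine and Liang \cite{LL} with Forien's monotonicity lemma \cite[Lemma 7]{F25}.
\item For the outer bound we keep the two-phase plan of \cite{LS}, but need no shape theorem in the first phase. It is enough that the sum of the particle positions is a martingale. This martingale is used for ordinary IDLA in \cite[Appendix A.1]{LS}, and is the linear case of the harmonic martingales of \cite{JLS}. We apply it directly on the percolation.
\item In the second phase we neither count the leaking particles nor put them to sleep. The phase lasts at most $n^{3/2}$ steps in total, and in that time no random walk travels a distance of order $n$. This step is, to our knowledge, new for this problem. It is related in spirit to the passage from site fixation to particle fixation in \cite{AG}.
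\end{itemize}

\section{Main result}

The two densities below are those of \cite{LS}. Under $\bfP_\z$, let $(\eta(x))_{x\in\bbZ}$ be i.i.d.\ Bernoulli$(\z)$ variables, independent of the ARW instructions. Place an active particle at each $x$ with $\eta(x)=1$, and let $w(x)$ be the number of firings at $x$ in the stabilization of $\eta$ on $\bbZ$.

\begin{Definition}[Outer density]
$\zout:=\sup\{\z\in(0,1):\bfE_\z(w(0)^3)<\infty\}$.
\end{Definition}

For a finite interval $I$, let $|\cS_I(\xi)|$ be the number of particles left when a configuration $\xi$ is stabilized with killing outside $I$. Let $\one_I$ be the configuration with one active particle at every site of $I$.

\begin{Definition}[Inner density]\label{d.in}
$\zin:=\limsup_{\#I\to\infty}\z_{in,I}$, where
\[ \z_{in,I}:=\inf\big\{\z>0:\bbP\big(|\cS_I(\one_I)|>\z\,\#I\big)\le(\#I)^{-20}\big\}. \]
\end{Definition}

Let $A_n$ be the set of sites fired in the stabilization of $n\delta_0$, that is, of $n$ active particles at $0$. All intervals are intervals of $\bbZ$, and $B_r=[-r,r]$.

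\begin{Theorem}[Levine and Silvestri]\label{t.main}
Let $0<\lambda\le\infty$, suppose that $\zout>0$, and let $\e>0$. Almost surely, for all sufficiently large $n$,
\[ \#A_n\ge\frac{n}{\zin+\e}\qquad\text{and}\qquad A_n\subseteq B_{\frac{n}{2\zout}(1+\e)}. \]
\end{Theorem}

We show that these two statements fail with probabilities $O(n^{-19})$ and $O(n^{-3/2})$ respectively. The theorem then follows from the Borel--Cantelli lemma. Comparing the two bounds as $n\to\infty$ and then $\e\to0$ gives the following.

\begin{Corollary}
$\zin\ge\zout$.
\end{Corollary}

\subsection{Organization of the paper}
Section~\ref{s.defs} sets up the model and the standard facts that we use. Section~\ref{s.inner} proves the inner bound and Section~\ref{s.outer} the outer bound, with the estimate for the first phase in Appendix~\ref{s.idla}. We take $\lambda<\infty$ except in Section~\ref{s.edge}.

\section{Precise definitions; Least action; Strong Markov property}\label{s.defs}

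A configuration assigns to each site a value in the ordered set $0<s<1<2<\cdots$. The value $s$ means one sleeping particle, and an integer $k$ means $k$ active particles. Every site has an infinite stack of instructions. Under $\bbP$ all instructions are independent, and each one is
\begin{equation}\label{e.law}
\text{``sleep'' with probability }\tfrac{\lambda}{1+\lambda},\qquad
\text{``left'' or ``right'' with probability }\tfrac1{2(1+\lambda)}\text{ each.}
\end{equation}
To \emph{fire} a site is to apply its first unread instruction to a particle there. A jump wakes any sleeper at its destination, and ``sleep'' takes effect only on a particle that is alone. The firing is \emph{legal} if the site holds an active particle. It is \emph{acceptable} if the site holds any particle, a sleeper being woken first.

For a finite sequence $\alpha$ of firings, $u_\alpha(x)$ is the number of firings at $x$. We say that $\alpha$ \emph{stabilizes} $\xi$ in $V$ if it leaves no active particle in $V$. The \emph{odometer} of $\xi$ is the pointwise supremum of $u_\beta$ over all finite sequences $\beta$ that are legal for $\xi$. Thus $w$ is the odometer of $\eta$, and $A_n$ is the support of the odometer of $n\delta_0$. As jumps are to nearest neighbours, $A_n$ is an interval containing $0$.

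\begin{Proposition}[{\cite[Section 2.2, Lemma 2.1 and Property 4]{Rolla}}]\label{p.facts}
Fix the stacks.
\begin{enumerate}
\item \textup{(Least action)} Let $V\subseteq\bbZ$. If $\alpha$ is acceptable for $\xi$ and stabilizes it in $V$, and $\beta$ is legal for $\xi$ and fires only sites of $V$, then $u_\beta\le u_\alpha$.
\item \textup{(Monotonicity)} If $\xi\le\xi'$, then every sequence legal for $\xi$ is legal for $\xi'$.
\end{enumerate}
\end{Proposition}

Part (1) is stated in \cite{Rolla} for finite $V$, which suffices because $\beta$ is finite. It shows that all legal sequences in $I$ that stabilize $\xi$ in $I$ read the same instructions. They therefore leave the same number $|\cS_I(\xi)|$ of particles in $I$.

\begin{Proposition}[Strong Markov property]\label{p.smp}
Fire sites one at a time, choosing the next site, or choosing to stop, as a function of $\eta$ and of the instructions already read. Given $\eta$ and the past, each new instruction has law \eqref{e.law}. If the procedure stops almost surely, then the unread instructions form stacks with law $\bbP$, independent of $\eta$ and of the instructions read.
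\end{Proposition}

\begin{proof}
Fix a finite list of sites and instructions. The event that the procedure begins with this list, or that it produces this list and then stops, depends only on $\eta$ and on the stack entries named in the list. The other entries are independent of these. Now sum over the countably many lists.
\end{proof}

\subsection{Notation}
To \emph{force} an active particle to a set $D$ is to fire its current site repeatedly, applying each instruction to that particle, until it is in $D$. These firings are acceptable, and the jumps form a simple random walk stopped on hitting $D$. The forced particle ends active. No other particle moves or falls asleep.

We will use Azuma's inequality \cite{Azuma}: if $M$ is a sum of $k$ martingale differences, each at most $b$ in absolute value, then $M\ge a>0$ has probability at most $\exp(-a^2/(2kb^2))$. The letters $c,C$ denote positive constants that do not depend on $n$ and may change from line to line.

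\section{The inner bound}\label{s.inner}

\textbf{Overview of the proof.} If $A_n\subseteq I$, then $I$ retains $n$ particles. No active configuration is more likely to achieve this than $\one_I$, for which Definition~\ref{d.in} bounds the probability.

\begin{Lemma}[{after \cite{LL,F25}}]\label{l.dom}
Let $\xi$ be a configuration of active particles in a finite interval $I$. Then $|\cS_I(\xi)|$ is stochastically dominated by $|\cS_I(\one_I)|$.
\end{Lemma}

\begin{proof}
We stabilize $\xi+\one_I$ in $I$ in two ways, using the same stacks.

(a) Force the particles of $\xi$ out of $I$ one by one, and then stabilize the remaining $\one_I$ legally. A forced particle is never alone while in $I$, so the whole sequence is legal. By Proposition~\ref{p.smp}, the number $N$ of particles left has the law of $|\cS_I(\one_I)|$.

(b) Force the particles of $\one_I$ out of $I$ one by one, and then stabilize the remaining $\xi$ legally. This sequence is acceptable. By Proposition~\ref{p.smp}, the number $N'$ of particles left has the law of $|\cS_I(\xi)|$.

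By least action, (b) reads every instruction that (a) reads, including every jump out of $I$. Hence $N'\le N$.
\end{proof}

\begin{proof}[Proof of the inner bound]
Put $m=\lfloor n/(\zin+\e)\rfloor$. If $\#A_n<n/(\zin+\e)$, then $A_n$ lies in one of the $m$ intervals $I\ni0$ with $\#I=m$. Fix such an $I$. If $A_n\subseteq I$, then no particle exits when $n\delta_0$ is stabilized in $I$, since the site where it landed could be fired legally. Lemma~\ref{l.dom} now gives
\[ \bbP(A_n\subseteq I)\le\bbP\big(|\cS_I(n\delta_0)|=n\big)\le\bbP\big(|\cS_I(\one_I)|\ge n\big)\le m^{-20}. \]
The last step holds for large $n$, because then $n/m\ge\zin+\e>\z_{in,I}+\e/2$. Summing over $I$,
\[ \bbP\Big(\#A_n<\frac n{\zin+\e}\Big)\le m^{-19}=O(n^{-19}).\qedhere \]
\end{proof}

\section{The outer bound}\label{s.outer}

By least action, it suffices to find one acceptable sequence that stabilizes $n\delta_0$ and fires only sites of the required ball. Choose $\z$ with $\bfE_\z(w(0)^3)<\infty$ and $\z>\zout/(1+\e)$. Then choose $\kappa$, $r$ and $R$ with
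\[ \frac1{2\z}<\kappa<\frac{1+\e}{2\zout},\qquad r=\lceil\kappa n\rceil,\qquad R=\Big\lceil\frac{(1+\e)n}{2\zout}\Big\rceil. \]
For large $n$ we have $R-r\ge cn$. We must show that $A_n\subseteq(-R,R)$ with high probability. We work under $\bfP_\z$, and call $x$ \emph{open} if $\eta(x)=1$.

\subsection*{Phase 1}
Number the particles $1,\dots,n$ and release them in this order. Force each one until it is at $\pm r$ or at an open site where no earlier particle has settled. If it reaches $\pm r$, the phase \emph{fails} and no more particles are released. Otherwise the particle \emph{settles} where it stopped.

\begin{Lemma}\label{l.idla}
For any $\z\in(0,1]$ and $\kappa>1/(2\z)$, Phase 1 fails with probability at most $Ce^{-cn}$.
\end{Lemma}

The proof is in Appendix~\ref{s.idla}. A successful Phase 1 fires only sites of $(-r,r)$. It leaves a configuration $\xi\le\eta$ of $n$ active particles, all in $(-r,r)$.

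\subsection*{Phase 2}
After a successful Phase 1, repeatedly let the active particle with the smallest number execute the next instruction at its site. Stop when all particles are asleep or when one of them reaches $\pm R$. Call the latter event an \emph{escape}. Let $T$ be the number of firings in this phase, with $T=0$ if Phase 1 failed.

\begin{Lemma}[Phase 2 is short]\label{l.short}
$\bfP_\z(T>n^{3/2})\le Cn^{-3/2}$.
\end{Lemma}

\begin{proof}
Let $w'$ be the odometer of $\eta$ computed from the stacks left after Phase 1. By Proposition~\ref{p.smp} and translation invariance, each $w'(x)$ has the law of $w(0)$. Phase 2 fires only sites of $(-R,R)$. Its firings are legal for $\xi$, and so by monotonicity they are legal for $\eta$. Hence $T\le\sum_{|x|<R}w'(x)$, and the inequalities of Markov and Minkowski give
\[ \bfP_\z(T>n^{3/2})\le n^{-9/2}(2R)^3\,\bfE_\z(w(0)^3)\le Cn^{-3/2}.\qedhere \]
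\end{proof}

\begin{proof}[Proof of the outer bound]
Let $D_i(k)$ be the displacement of particle $i$ during the first $\min(k,T)$ firings of Phase 2. The particle that executes the next instruction is determined by the past, and the law \eqref{e.law} is symmetric. So by Proposition~\ref{p.smp}, $(D_i(k))_{k\ge0}$ is a martingale with increments at most $1$ in absolute value. Put $t=\lfloor n^{3/2}\rfloor$. An escape with $T\le t$ requires $|D_i(t)|\ge R-r$ for some $i$. Azuma's inequality therefore gives
\begin{equation}\label{e.diff}
\bfP_\z(\text{escape},\ T\le t)\le2n\exp\Big(-\frac{(R-r)^2}{2t}\Big)\le2ne^{-c\sqrt n}.
\end{equation}

Suppose that Phase 1 succeeds, that $T\le t$, and that there is no escape. Then the two phases together form an acceptable sequence that stabilizes $n\delta_0$ in $\bbZ$ and fires only sites of $(-R,R)$. By least action, $A_n\subseteq(-R,R)$. Lemmas~\ref{l.idla} and~\ref{l.short} and \eqref{e.diff} now yield
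\[ \bbP\big(A_n\not\subseteq B_{\frac n{2\zout}(1+\e)}\big)\le Ce^{-cn}+Cn^{-3/2}+2ne^{-c\sqrt n}=O(n^{-3/2}).\qedhere \]
\end{proof}

\begin{Remark}
Suppose only that $\bfE_\z(w(0)^p)<\infty$ for some $p\ge1$. Replacing the threshold $n^{3/2}$ by $n^{2-\theta}$, with $0<\theta<1$, gives a failure probability $O(n^{-(1-\theta)p})$. Likewise, an exponent $q$ in place of $20$ in Definition~\ref{d.in} gives a failure probability $O(n^{1-q})$ in Section~\ref{s.inner}. So Theorem~\ref{t.main} stays true with the exponents $3$ and $20$ replaced by any $p>1$ and $q>2$. Large $p$ and $q$ give the higher-probability versions noted in \cite{LS}.
\end{Remark}

\subsection{Edge cases}\label{s.edge}
When $\lambda=\infty$ the model is IDLA: the stacks contain only jumps, and a site fires only when it holds at least two particles. Then $w\equiv0$ and $|\cS_I(\one_I)|=\#I$, so $\zin=\zout=1$. For $n\ge2$ the particles end at $n$ distinct sites, each in the interval $A_n$ or adjacent to it, so $\#A_n\ge n-2$. A successful Phase 1 with $\z=1$ is already a complete stabilization. The outer bound is therefore Lemma~\ref{l.idla} with $\z=1$ and $\kappa=(1+\e)/2$.

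\appendix

\section{IDLA on Bernoulli percolation}\label{s.idla}

A failure at $r$ would put the centre of mass of the particles at a distance of order $n$ to the right of the origin. We show that this is unlikely.

\begin{proof}[Proof of Lemma~\ref{l.idla}]
By symmetry it suffices to bound the probability of failure at $+r$, and we may take $n$ large. Let $X_i$ be the position of particle $i$ at the end of Phase 1, so that $X_i=0$ if it was never released. Given $\eta$ and the earlier walks, $X_i$ is either $0$ or the position of a simple random walk from $0$ stopped on hitting a set that contains $\pm r$. Thus the $X_i$ are martingale differences with $|X_i|\le r$.

Put $\ell=\lceil n/(2\z)\rceil$ and $K=[-\ell,r)$. Since $\kappa>1/(2\z)$, we have
\[ \z\,\#K\ge(\z\kappa+\tfrac12)n\ge(1+c)n\qquad\text{and}\qquad\mu:=\z\sum_{x\in K}x=\z\sum_{\ell<x<r}x\ge cn^2. \]
By Azuma's inequality, each of the three inequalities
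\begin{equation}\label{e.good}
\sum_{x\in K}\eta(x)\ge n,\qquad\sum_{x\in K}x\,\eta(x)>\frac\mu2,\qquad\sum_{i=1}^nX_i<\frac\mu2
\end{equation}
fails with probability at most $e^{-cn}$. Indeed, each sum has $O(n)$ terms. For the first to fail, centred terms bounded by $1$ must produce a deviation of at least $cn$. For either of the others to fail, centred terms bounded by $r=O(n)$ must produce a deviation of at least $cn^2$.

Suppose that \eqref{e.good} holds and that Phase 1 fails at $r$. The visited sites form an interval $[a,r]$ with $-r<a\le0$. The first particle to visit an open site of $(-r,r)$ settles there, so the settled particles occupy exactly the open sites of $[a,r)$. Fewer than $n$ particles have settled, while $K$ has at least $n$ open sites. Hence $a>-\ell$. So $K$ consists of $[a,r)$ together with some negative sites, and
\[ \sum_{i=1}^nX_i=r+\sum_{a\le x<r}x\,\eta(x)\ge\sum_{x\in K}x\,\eta(x)>\frac\mu2. \]
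This contradicts the last inequality in \eqref{e.good}. Failure at $r$ therefore has probability at most $3e^{-cn}$.
\end{proof}

\end{document}
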